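\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\lrt}{\longrightarrow}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\MCM}{\mathsf{MCM}}
\newcommand{\FD}{\mathsf{FD}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\sHom}{\underline{\mathsf{Hom}}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\uh}{\underline{\mathsf{h}}}
\newcommand{\supp}{\mathsf{CM}\text{-}\mathsf{supp}_R}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conv}[theorem]{Convention}
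\newtheorem{s}[theorem]{}

\begin{document}

\title[Decomposing balanced big $\CM$ modules]
{A short proof of the decomposition theorem for balanced big Cohen-Macaulay modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13C14, 16G60, 13H10, 16D70}
\keywords{balanced big Cohen-Macaulay modules, fully decomposable modules, Harada-Sai lemma, finite Cohen-Macaulay type, $\uh$-length}

\begin{abstract}
Let $(R,\m,k)$ be a complete Cohen-Macaulay local ring, and let $M$ be a balanced big Cohen-Macaulay module with an $\m$-primary cohomological annihilator. A theorem of Bahlekeh, Fotouhi and Salarian says that $M$ is a direct sum of finitely generated modules when the $\uh$-length is bounded on its $\CM$-support. We give a short proof, which needs only a bound on multiplicities: we decompose the reduction of $M$ modulo a system of parameters and recover $M$ by taking syzygies. The accompanying assertion that the decomposition complements direct summands is proved in dimension zero and shown to be false in positive dimension. We also give a short derivation of the same authors' Brauer-Thrall theorem and of their characterization of finite $\CM$-type.
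\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two classical results describe the artin algebras of finite representation type. By the solution of the first Brauer-Thrall conjecture, due to Roiter \cite{ro} and Auslander \cite{a1}, they are the algebras whose finitely generated indecomposable modules have bounded length. By work of Auslander \cite{a1,a2} and Ringel and Tachikawa \cite{rt}, they are also the algebras over which every module is \emph{fully decomposable}, that is, a direct sum of finitely generated modules.

Over a Cohen-Macaulay local ring one asks the same questions about maximal Cohen-Macaulay ($\MCM$) modules. The ring has \emph{finite $\CM$-type} if it has only finitely many indecomposable $\MCM$ modules up to isomorphism. Dieterich \cite{di} and Yoshino \cite{yo} proved Brauer-Thrall theorems for certain isolated singularities, and Beligiannis \cite{be} studied the decomposition of Gorenstein projective modules. Bahlekeh, Fotouhi and Salarian \cite{bfs} based their treatment of both questions on a decomposition theorem for a single module. The purpose of this paper is to simplify the proof of that theorem.

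We need some terminology from \cite{bfs}. Let $(R,\m,k)$ be a complete Cohen-Macaulay local ring. An $R$-module $M$ is \emph{balanced big $\CM$} if every system of parameters of $R$ is an $M$-regular sequence. Its \emph{$\CM$-support} $\supp(M)$ consists of the indecomposable $\MCM$ modules $N$, one from each isomorphism class, with $\Hom_R(N,M)\neq0$. Fix a right minimal $\MCM$-approximation $\alpha:G\to k$; see \cite{ab}. Thus $G$ is $\MCM$, and every map from an $\MCM$ module to $k$ factors through $\alpha$. Put
\[
\uh(M)=\sHom_R(M,M\oplus G),
\]
where $\sHom$ denotes homomorphisms modulo those factoring through a projective module. The \emph{$\uh$-length} of $M$ is $l_R(\uh(M))$. One says that $M$ has an \emph{$\m$-primary cohomological annihilator} if a power of $\m$ kills $\uh(M)$.

Our main result is the following; see Theorem \ref{main} and Corollary \ref{hcor}.

\begin{theorem}\label{intro1}
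Let $M$ be a balanced big $\CM$ $R$-module with an $\m$-primary cohomological annihilator. Suppose that the modules in $\supp(M)$ have bounded $\uh$-length or, more generally, bounded multiplicity. Then $M$ is a direct sum of indecomposable $\MCM$ modules, and every direct summand of $M$ is isomorphic to a partial sum of this decomposition.
\end{theorem}

For bounded $\uh$-length, the decomposition is \cite[Theorems 1.1 and 4.7]{bfs}. For bounded multiplicity it appears in \cite[Corollary 4.11]{bfs}, under the further assumption that $R$ is an isolated singularity with a perfect coefficient field.

The second sentence of \cite[Theorem 1.1]{bfs} adds that $M$ has a decomposition which complements direct summands. This is true if $\dim R=0$ (Corollary \ref{hcor}), but it is false in general, already for a free module over $k[[t]]$ (Example \ref{counter}). The last clause of Theorem \ref{intro1} is what the argument offered for it in \cite[Theorem 4.9]{bfs} yields.

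Like \cite{bfs}, we use purity and apply the Harada-Sai lemma modulo a system of parameters, a device going back to \cite{di,yo}. The proof in \cite{bfs} keeps track of the individual summands. It starts from Holm's theorem \cite{ho} that $M$ is a direct limit of $\MCM$ modules. It then needs a system of parameters $\xx$ that is faithful for the whole support, the preservation of indecomposability modulo $\xx^2$, and the approximate lifting of maps defined modulo $\xx^2$. With these it builds a maximal fully decomposable pure submodule, which must finally be compared with $M$ (on this step, see Remark \ref{gap}).

Our observation is that the summands need not be tracked. If $\xx$ is chosen to suit $M$ alone, then \emph{any} decomposition of $M/\xx M$ into finitely generated modules forces $M$ to be fully decomposable. So it does not matter how the modules of the support break up modulo $\xx$, and none of the ingredients just listed is needed. The proof consists of Proposition \ref{pure} and Lemma \ref{reduce}. Apart from basic homological algebra, it quotes only the Harada-Sai lemma and the Crawley-J\'onsson-Warfield form of the Krull-Schmidt theorem.

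Section 2 recalls these two results. Section 3 treats modules of bounded length, and Section 4 proves Theorem \ref{intro1}. Section 5, which is not needed for that proof, recovers the other numbered results in the introduction of \cite{bfs}. In particular it contains the following; see Theorem \ref{equiv}.

\begin{theorem}\label{intro2}
The ring $R$ has finite $\CM$-type if and only if its indecomposable $\MCM$ modules have bounded $\uh$-length, if and only if the class of direct sums of $\MCM$ modules is closed under kernels of epimorphisms.
\end{theorem}

In \cite{bfs} these criteria are obtained from the Gabriel-Roiter comeasure, the second one for isolated singularities. The first was extended to orders by Fotouhi, Martsinkovsky and Salarian \cite{fms}. The second is essentially the theorem of Psaroudakis and Rump \cite{pr} on Cohen-Macaulay orders, which rests on finiteness criteria from Auslander-Reiten theory. Here the canonical duality replaces both the comeasure and almost split sequences.

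\section{Preliminaries}

This section fixes notation, states the results that we quote, and compares $\uh$-length with the number of generators.

\begin{conv}
Throughout, $(R,\m,k)$ is a complete Cohen-Macaulay local ring of dimension $d$, with canonical module $\omega$. The zero module counts as $\MCM$. We write $\beta(N)$ for the minimal number of generators of $N$ and $e(N)$ for its multiplicity. For $\MCM$ modules one has the standard inequalities $\beta(N)\le e(N)\le e(R)\beta(N)$, so bounding $e$ is the same as bounding $\beta$. A \emph{partial sum} of $\bigoplus_{i\in I}X_i$ is a submodule $\bigoplus_{i\in J}X_i$ with $J\subseteq I$.
\end{conv}

\begin{s}\label{stable}
An element $x\in R$ \emph{stably annihilates} $M$ if $x\cdot\id_M$ factors through a free module, or equivalently if $x\Ext^1_R(M,-)=0$. In that case $x\cdot\id_M$ lifts along every epimorphism onto $M$, and $x$ stably annihilates $M/IM$ over $R/I$ for every ideal $I$. A module has an $\m$-primary cohomological annihilator exactly when some power of $\m$ stably annihilates it.
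\end{s}

\begin{s}\label{purity}
A map $p:Y\to A$ is a \emph{pure epimorphism} if every map from a finitely generated module to $A$ lifts along $p$. Equivalently, $0\to\ker p\to Y\to A\to0$ is exact and remains so after tensoring with any module. Hence $Y/IY\to A/IA$ is again a pure epimorphism for every ideal $I$.
\end{s}

\begin{s}\label{hs}
{\sc The Harada-Sai lemma} \cite{hs}; see also \cite[VI.1.3]{ars}. \emph{A composite of $2^b-1$ non-isomorphisms between indecomposable modules of length at most $b$ is zero.}
\end{s}

\begin{s}\label{cjw}
{\sc The Crawley-J\'onsson-Warfield theorem} \cite{wa}; see also \cite[26.5 and 12.6]{af2}. \emph{Every direct summand of a direct sum of countably generated modules with local endomorphism rings is isomorphic to a partial sum.}

Since $R$ is complete, finitely generated indecomposable $R$-modules have local endomorphism rings. Direct summands of fully decomposable $R$-modules are therefore fully decomposable.
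\end{s}

The next lemma is the observation behind \cite[Lemma 2.9]{bfs}.

\begin{lemma}\label{betti}
If $N$ is a non-free indecomposable $\MCM$ module, then $\beta(N)\le l_R(\uh(N))$.
\end{lemma}
\begin{proof}
There is no epimorphism $N\to R$, so every map from $N$ to a free module $F$ has image in $\m F$. Thus no non-zero map $N\to k$ factors through a free module. It follows that the surjection $\Hom_R(N,G)\to\Hom_R(N,k)\cong k^{\beta(N)}$ factors through $\sHom_R(N,G)$.
\end{proof}

\section{Using the Harada-Sai lemma on pure quotients}

This section contains the only place where a bound is put to work. The statement belongs to the theory of $T$-nilpotent families developed by Bass and Harada; see \cite{as} for a general account. We give a direct proof.

\begin{prop}\label{pure}
Let $Y=\bigoplus_{i\in I}X_i$, where the $X_i$ are indecomposable modules of bounded finite length. Then every pure epimorphism $p:Y\to A$ maps some partial sum isomorphically onto $A$.
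\end{prop}
\begin{proof}
Call an endomorphism of a partial sum \emph{radical} if none of its components $X_i\to X_j$ is an isomorphism. The components of its $n$th power are finite sums of composites of $n$ non-isomorphisms, so a radical endomorphism is nilpotent by \ref{hs}.

Put $K=\ker p$. For $i\in I$ and $g:X_i\to K$, let $S(g)$ be the set of those $j\in I$ for which the component $X_i\to X_j$ of $g$ is an isomorphism. These sets are finite. By Zorn's lemma, there is a subset $J\subseteq I$ that is maximal among those containing no non-empty $S(g)$. Write $Y=Y'\oplus Y''$, where $Y'$ and $Y''$ are the partial sums over $J$ and $I\setminus J$. We show that $p|_{Y'}$ is bijective.

For each $i\notin J$, maximality gives a map $g_i$ with $i\in S(g_i)\subseteq J\cup\{i\}$. After composing with an isomorphism, we may assume that $g_i$ has domain $X_i$ and that its $i$th component is the identity. The $g_i$ define a map $g:Y''\to K$. Its composite with the projection onto $Y''$ is the identity plus a radical endomorphism, and so is invertible. Hence $Y=Y'\oplus g(Y'')$. As $p$ kills $g(Y'')$, the map $p|_{Y'}$ is still a pure epimorphism.

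Now let $z\in K\cap Y'$, and choose a finite partial sum $Y_0\subseteq Y'$ containing $z$. The map $Y_0/Rz\to A$ induced by $p$ lifts to a map $q:Y_0/Rz\to Y'$. Define $h\in\End_R(Y')$ by $h(y)=y-q(y+Rz)$ on $Y_0$, and by zero on the remaining $X_j$. The image of $h$ lies in $K\cap Y'$, so $h$ is radical by the choice of $J$. Thus $h$ is nilpotent. Since $h(z)=z$, we get $z=0$.
\end{proof}

\section{Balanced big $\CM$ modules with $\CM$-support of bounded multiplicity}

In this section we prove Theorem \ref{intro1} and then discuss complements of direct summands. The first part of the next lemma is an elementary case of Holm's theorem \cite[Theorem B]{ho}. The splitting used in the second part is known from Herzog and Popescu \cite[Lemma 2.2]{hp}; see also \cite[Remark 2.12]{it}.

\begin{lemma}\label{reduce}
Let $M$ be an $R$-module and let $\xx=x_1,\dots,x_d$ be an $M$-regular system of parameters whose members stably annihilate $M$.
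\begin{enumerate}
\item Every map $f:L\to M$ with $L$ finitely generated factors through an $\MCM$ module.
\item If $M/\xx M$ is fully decomposable, then so is $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $d$; both statements are trivial for $d=0$. Let $d>0$ and put $x=x_1$. By \ref{stable}, the induction hypothesis applies to $M/xM$ over $R/xR$. Choose an epimorphism $\pi:F\to M$ with $F$ free, and a map $s:M\to F$ with $\pi s=x\cdot\id_M$. Write $x^{-1}:xM\to M$ for the inverse of multiplication by $x$.

(1) Choose a finitely generated free summand $F'$ of $F$ containing $sf(L)$. By induction, the map induced by $\pi$ factors as
\[
F'/(sf(L)+xF')\lrt N\lrt M/xM
\]
with $N$ an $\MCM$ module over $R/xR$. Extend $F'\to N$ to an epimorphism $F'\oplus R^n\to N$. Its kernel $W$ contains $sf(L)$, and is $\MCM$ over $R$ by the depth lemma. Extend $\pi|_{F'}$ to a map $g:F'\oplus R^n\to M$ lifting the composite $F'\oplus R^n\to N\to M/xM$. Then $g(W)\subseteq xM$ and $gsf=xf$. Hence $f$ is the composite of $sf:L\to W$ and $x^{-1}g:W\to M$.

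(2) The module $\pi^{-1}(xM)$ is a first syzygy of $M/xM$ over $R$. It has $M$ as a direct summand, because $s$ is a section of $x^{-1}\pi:\pi^{-1}(xM)\to M$. By induction $M/xM$ is fully decomposable, so it also has a fully decomposable first syzygy $\Omega$. By Schanuel's lemma, $M$ is a direct summand of $\Omega\oplus F$. Now apply \ref{cjw}.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a balanced big $\CM$ $R$-module with an $\m$-primary cohomological annihilator. If there is an integer $b$ with $\beta(N)\le b$ for all $N\in\supp(M)$, then $M$ is fully decomposable.
\end{theorem}
\begin{proof}
Choose a system of parameters $\xx$ in a power of $\m$ that stably annihilates $M$. Let $Y$ be the direct sum of one copy of $N$ for each map $N\to M$ with $N\in\supp(M)$. Every map from an $\MCM$ module to $M$ lifts along the canonical map $Y\to M$, which is therefore a pure epimorphism by Lemma \ref{reduce}(1). By \ref{purity}, so is $Y/\xx Y\to M/\xx M$. Each $N/\xx N$ has length at most $b\cdot l_R(R/\xx R)$, so $Y/\xx Y$ is a direct sum of indecomposable modules of bounded length. Proposition \ref{pure} shows that $M/\xx M$ is fully decomposable, and Lemma \ref{reduce}(2) finishes the proof.
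\end{proof}

\begin{cor}\label{hcor}
Let $M$ be a balanced big $\CM$ $R$-module with an $\m$-primary cohomological annihilator, and suppose that the $\uh$-length or the multiplicity is bounded on $\supp(M)$. Then $M=\bigoplus_{i\in I}M_i$ with each $M_i$ indecomposable and $\MCM$, and every direct summand $K$ of $M$ is isomorphic to a partial sum. If $d=0$, then moreover $M=K\oplus\bigoplus_{j\in J}M_j$ for some $J\subseteq I$.
\end{cor}
\begin{proof}
Either bound gives a bound on $\beta$, by Lemma \ref{betti} or by $\beta\le e$. So Theorem \ref{main} applies. The finitely generated summands of $M$ are $\MCM$, since systems of parameters act regularly on the non-zero ones. The assertion on $K$ is \ref{cjw}. If $d=0$, the $M_i$ have bounded length, and we apply Proposition \ref{pure} to $M\to M/K$.
\end{proof}

This proves Theorem \ref{intro1}. The bound on multiplicities is a strictly weaker hypothesis than the bound on $\uh$-length.

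\begin{example}
Let $R=\mathbb{C}[[x,y]]/(x^2)$. The indecomposable $\MCM$ modules are $R$, $R/xR$ and the ideals $(x,y^n)$ with $n\geq1$; see \cite{bgs}. Hence Theorem \ref{main} applies to every balanced big $\CM$ module $M$ with an $\m$-primary cohomological annihilator. However, the $\uh$-length is never bounded on $\supp(M)$. Indeed, $R/xR$ lies in the support because $x^2=0$, and $\sHom_R(R/xR,R/xR)\cong\mathbb{C}[[y]]$.
\end{example}

A decomposition \emph{complements direct summands} if every direct summand has a complement that is a partial sum; this is the definition used in \cite[4.8]{bfs}. Anderson and Fuller \cite{af1} showed that free modules of infinite rank have such decompositions only over perfect rings. Here is a direct verification of the case that concerns us.

\begin{example}\label{counter}
Let $d>0$, let $t\in\m$ be a non-zerodivisor, and let $M$ be free of countably infinite rank. Then $M$ is balanced big $\CM$ and $\uh(M)=0$. If $R$ is regular, then $\supp(M)=\{R\}$, so $M$ satisfies all the hypotheses of \cite[Theorem 1.1]{bfs}.

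Suppose that a decomposition of $M$ into non-zero modules complements direct summands. Its terms are indecomposable, since a non-zero proper summand of a term cannot be complemented by a partial sum. They are therefore free of rank one, and the decomposition comes from a basis, which we label $u_0,v_0,u_1,v_1,\dots$. Let $F$ be free on $e_0,e_1,\dots$, and define a split epimorphism $p:M\to F$ by
\[
p(u_n)=e_n-te_{n+1},\qquad p(v_n)=te_{n+1}.
\]
A partial sum complementing $\ker p$ would select a basis of $F$ from these elements. No $p(v_n)$ belongs to a basis, as it lies in $\m F$. The $p(u_n)$ do not generate $F$, as they are killed by the non-zero map $F\to R[1/t]$ with $e_n\mapsto t^{-n}$. This is a contradiction.
\end{example}

\begin{remark}\label{gap}
The endomorphism $e_n\mapsto e_n-te_{n+1}$ of $F$, familiar from Bass's work on perfect rings, is the identity modulo $t$ but is not surjective. So the version of Nakayama's lemma for infinite direct sums in \cite[Lemma 2.11]{bfs}, which is used in the proof of \cite[Theorem 4.7(2)]{bfs}, does not hold. The proof of Theorem \ref{main} has no step of this kind.
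\end{remark}

\section{Rings of finite $\CM$-type}

We now turn to the consequences for the ring. Let $\FD$ be the class of direct sums of $\MCM$ modules; it is closed under direct summands by \ref{cjw}. We use two further standard facts. First, $N\mapsto N^*=\Hom_R(N,\omega)$ is a duality on $\MCM$ modules, and $\Ext^{>0}_R(N,\omega)=0$ for such modules \cite[Theorem 3.3.10]{bh}. Second, by a theorem of Auslander, a ring of finite $\CM$-type is an isolated singularity; see \cite[Corollary 2]{hl}. Over an isolated singularity every $\MCM$ module is free on the punctured spectrum, and so has finite $\uh$-length.

In the next proof, Step 1 is a form of the finiteness arguments of \cite[Proposition 5.1]{bfs} and \cite{pr}, and Step 3 is Auslander's \cite{a1}. Exchanging chain conditions by a duality, as in Step 2, is a familiar device in the study of pure-semisimple rings; compare \cite{zz}.

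\begin{prop}\label{finite}
Suppose that every epimorphism $Y\to G$ with $Y\in\FD$ has a fully decomposable kernel. Then $R$ has finite $\CM$-type.
\end{prop}
\begin{proof}
We work with $R$-linear functors from $\MCM$ modules to $R$-modules. Put $H=\Hom_R(-,k)$.

{\sc Step 1.} \emph{$H$ is noetherian.} Let $U$ be a non-zero subfunctor. A non-zero map to $k$ is surjective, so $U(R)=H(R)$. Let $p:Y\to G$ be the sum of all maps $g:N\to G$ with $\alpha g\in U(N)$, where $N$ runs through the $\MCM$ modules up to isomorphism. All maps $R\to G$ occur, so $p$ is surjective. Hence $K=\ker p$ is a direct sum of finitely generated modules.

Choose a finite partial sum $Y_0$ of $Y$ with $p(Y_0)=G$. Write $K=K'\oplus K''$, where $K'$ is finitely generated and contains $Y_0\cap K$. Then $Y=(Y_0+K')\oplus K''$. If $Y_1$ is a finite partial sum containing $Y_0+K'$, it follows that $p$ factors through $p|_{Y_1}$. Thus $U$ is generated by the single element $\alpha p|_{Y_1}\in U(Y_1)$.

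{\sc Step 2.} \emph{$H$ is artinian.} Let $\xx$ be a system of parameters. A composition series of $\omega/\xx\omega$ gives a finite filtration of $\Hom_R(-,\omega/\xx\omega)$ whose factors embed in $H$, so this functor is noetherian. Since $\Ext_R^{>0}(N,\omega)=0$, there is a natural isomorphism
\[
\Hom_R(N,\omega/\xx\omega)\cong N^*/\xx N^*.
\]
Hence the quotient functor $N\mapsto N^*/\m N^*$ is noetherian. As $(-)^*$ is a duality, so is the covariant functor $T(N)=N/\m N$. Now $H(N)$ is the $k$-dual of the finite-dimensional space $T(N)$. Taking annihilators gives an order-reversing bijection between the subfunctors of $H$ and those of $T$, and so $H$ is artinian.

{\sc Step 3.} Thus $H$ has finite length, and it vanishes on no indecomposable module. It remains to see that a simple contravariant functor $S$ is non-zero on at most one indecomposable module, up to isomorphism. Let $a\in S(N)$ and $a'\in S(N')$ be non-zero, with $N$ and $N'$ indecomposable. Each generates $S$, so there are maps $f:N'\to N$ and $g:N\to N'$ with $S(f)a=a'$ and $S(g)a'=a$. Then $S(1-fg)a=0$, so $1-fg$ is not a unit of the local ring $\End_R(N)$. Hence $fg$ is a unit, and $N\cong N'$.
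\end{proof}

The following theorem contains Theorem \ref{intro2}, as well as \cite[Corollary 1.3, Theorems 1.5 and 6.7]{bfs}.

\begin{theorem}\label{equiv}
The following conditions are equivalent, and imply that $R$ is an isolated singularity.
\begin{enumerate}
\item $R$ has finite $\CM$-type.
\item The indecomposable $\MCM$ modules have bounded $\uh$-length.
\item The balanced big $\CM$ modules with an $\m$-primary cohomological annihilator are exactly the non-zero modules in $\FD$.
\item $\FD$ is closed under extensions.
\item $\FD$ is closed under kernels of epimorphisms.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2): The ring is an isolated singularity, so each of the finitely many $\uh$-lengths is finite.

(2) $\Rightarrow$ (3): One inclusion is Corollary \ref{hcor}. Conversely, a non-zero module in $\FD$ is balanced big $\CM$. If $b$ bounds the $\uh$-lengths, then $\m^b$ stably annihilates every indecomposable $\MCM$ module, and hence every module in $\FD$.

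(3) $\Rightarrow$ (4): An extension $E$ of two non-zero modules in $\FD$ is balanced big $\CM$, by the snake lemma. By (3) and the long exact sequence, a power of $\m$ kills $\Ext^1_R(E,-)$. So $E\in\FD$, again by (3).

(4) $\Rightarrow$ (5): Let $0\to K\to Y\to Z\to0$ be exact with $Y,Z\in\FD$. Choose an exact sequence $0\to\Omega\to F\to Z\to0$ with $F$ free and $\Omega\in\FD$. The pull-back gives an exact sequence $0\to\Omega\to K\oplus F\to Y\to0$. Hence $K\oplus F$, and therefore $K$, lies in $\FD$.

(5) $\Rightarrow$ (1): Apply Proposition \ref{finite}.
\end{proof}

Finally we recover \cite[Theorems 1.2 and 1.4]{bfs}, the latter with a stronger conclusion. Here $\Add\,\omega$ is the class of direct summands of direct sums of copies of $\omega$.

\begin{cor}
\begin{enumerate}
\item Let $R$ be an isolated singularity. Suppose that some balanced big $\CM$ module with an $\m$-primary cohomological annihilator is not a direct sum of copies of finitely many indecomposable $\MCM$ modules. Then the $\uh$-lengths of the indecomposable $\MCM$ modules are finite and unbounded.
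\item Suppose that every balanced big $\CM$ module with a right resolution by modules in $\Add\,\omega$ is fully decomposable. Then $R$ has finite $\CM$-type; in particular, it is an isolated singularity.
\end{enumerate}
\end{cor}
\begin{proof}
(1) A bound would give conditions (1) and (3) of Theorem \ref{equiv}, and together these contradict the assumption.

(2) Let $p:Y\to G$ be an epimorphism with $Y\in\FD$ and kernel $K$. For an $\MCM$ module $N$, dualizing a resolution of $N^*$ by finitely generated free modules gives a right resolution of $N$ by modules in $\Add\,\omega$. Maps between $\MCM$ modules extend to these resolutions. Taking direct sums, we extend $p$ to a map between such resolutions of $Y$ and $G$. Its shifted mapping cone is a right resolution of $K$ by modules in $\Add\,\omega$.

By the snake lemma, every system of parameters is a weak $K$-regular sequence, so $K\oplus\omega$ is balanced big $\CM$. By hypothesis it is fully decomposable, and hence so is $K$, by \ref{cjw}. Now apply Proposition \ref{finite}.
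\end{proof}

\end{document}
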